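\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\Gamma}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\oQ}{\overline Q}
\newcommand{\oK}{\overline K}
\newcommand{\oB}{\overline B}

\begin{document}

\title[Centrality in rank one]{Centrality of the congruence subgroup
kernel of $E_2$ over Laurent polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 20H05; Secondary 19B37, 20G35}

\begin{abstract}
We prove that the rank one elementary group $E_2(R)$ has central
congruence subgroup kernel when $R$ is a finitely generated ring of
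characteristic $p\geq 5$, of any Krull dimension, which is generated by
its units. We prove the same for $R=\Z[1/6][t,t^{-1}]$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we extend Serre's solution \cite{Se} of the congruence
subgroup problem for $SL_2$ from rings of $S$-integers to rings of higher
Krull dimension. All rings are commutative, and $E_2(R)$ is the subgroup
of $SL_2(R)$ generated by the elementary matrices. The remaining terms
are defined in section 2.

\begin{theorem}\label{main}
Let $R$ be one of the following rings:
\begin{itemize}
\item[(a)] a finitely generated $\F_p$-algebra, $p\geq5$, which is
generated by its units, for example
$\F_q[t_1^{\pm1},\dots,t_n^{\pm1}]$ with $n$ arbitrary;
\item[(b)] $\Z[t,1/(6tf)]$, where $0\neq f\in\Z[t]$.
\end{itemize}
Then the congruence subgroup kernel $C$ of $\G=E_2(R)$ is {\bf central}
in the profinite completion $\widehat\G$.
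\end{theorem}

Every finitely generated domain of characteristic $p\geq 5$ becomes a
ring of type (a) after one element is inverted. Theorem \ref{main}
follows from a stronger statement about the discrete group. For an ideal
$I$, let $\G(I)$ be the principal congruence subgroup of $\G$ of level
$I$, and let $E(I)$ be the normal subgroup of $\G$ generated by the
elementary matrices in $\G(I)$.

\begin{theorem}\label{discrete}
Let $R$ be as in Theorem \ref{main} and let $I$ be an ideal of finite
index. Then $\G/E(I)$ is a finite central extension of $SL_2(R/I)$.
\end{theorem}

Centrality allows us to compute the kernel. The formula is the one known
for rings of $S$-integers with infinitely many units.

\begin{corollary}\label{compute}
Let $R=\F_q[t_1^{\pm1},\dots,t_n^{\pm1}]$ have characteristic $p\geq7$.
For every ideal $I$ of finite index,
\[
\G(I)/E(I)\simeq \operatorname{coker}\big(K_2(R)\to K_2(R/I)\big)
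= SK_1(R,I).
\]
The group $C$ is the inverse limit of these groups. If $n\geq2$, it is an
abelian pro-$p$ group which is not topologically finitely generated.
\end{corollary}

The main step is Proposition \ref{pencil} in section 3. It is obtained by
applying a theorem of Vaserstein to arithmetic subgroups of $SL_2(R)$
which are not in standard position. Theorem \ref{discrete} is then proved
in section 4 in case (a) and in section 5 in case (b). Corollary
\ref{compute} is proved in section 6.

\begin{remark}
In rank at least two, centrality over general rings is known. It is due
to Kassabov and Nikolov \cite{KN} for $SL_m(\Z[x_1,\dots,x_n])$,
$m\geq3$. Under mild restrictions at small primes, it is due to
A.~Rapinchuk and I.~Rapinchuk \cite{RR} for elementary Chevalley groups
over noetherian rings, and to Stavrova \cite{St} for groups of isotropic
rank at least two. These proofs rest on commutator relations between
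non-proportional roots, and $SL_2$ has no such roots. The positive
results in rank one (\cite{Me}, \cite{Se}, \cite{Va}, \cite{L},
\cite{Ve}) concern arithmetic rings. We know of no earlier one over a
finitely generated ring of dimension greater than one.
\end{remark}

\begin{remark}
We borrow several techniques from the arithmetic case. The deduction of
centrality from the commutation of root groups at different primes goes
back to Raghunathan \cite{Ra}; see also \cite{PR}, \cite{RR}.
Venkataramana \cite{Ve} obtains this commutation in rank one from an
embedded $SL_2$ and its conjugates under a Levi subgroup, and removes an
intermediate central subgroup by using perfectness. We use both devices.
The column operation (\ref{move}) is familiar from the theory of Mennicke
symbols \cite{BMS}.
\end{remark}

\begin{remark}
Hypotheses on the units are needed. Theorem \ref{discrete} passes to
quotient rings, and it is false for $\F_p[u]$ and for $\Z$ \cite{Se}. So
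it is false for $\F_p[t^{\pm1},u]$, for $\Z[1/6][u]$ and for
$\Z[t^{\pm1}]$. We do not treat residue characteristics $2$ and $3$, nor
several variables in characteristic zero. As in \cite{RR} and \cite{St},
we work with the elementary group, which can be smaller than $SL_2(R)$
(\cite{BM}, \cite{Ab}).
\end{remark}

\section{Generalities}

\subsection{The congruence subgroup kernel}

Throughout, $R$ is a ring generated by finitely many units, and
$6\in R^*$. Thus $R^*$ spans $R$ additively.

\begin{notation}
We write ${}^ab=aba^{-1}$ and $[a,b]=aba^{-1}b^{-1}$. Column vectors are
written horizontally. For $v=(a,c)$ put
\[
T_v(r)=\begin{pmatrix}1-rac&ra^2\\-rc^2&1+rac\end{pmatrix},\qquad
x(r)=T_{(1,0)}(r),\qquad y(r)=T_{(0,1)}(r).
\]
Note that the lower left entry of $y(r)$ is $-r$. For $g\in GL_2$ we have
\[
{}^gT_v(r)=T_{gv}(r/\det g),\qquad T_{\lambda v}(r)=T_v(\lambda^2r).
\]
For a unit $u$ put $d(u)=\operatorname{diag}(u,1)$,
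$h(u)=\operatorname{diag}(u,u^{-1})$ and $w(u)=x(u)y(u^{-1})x(u)$. Put
$w=w(1)$, so that $w(u)=h(u)w$. Conjugation by $w$ interchanges $x(r)$
and $y(r)$. Conjugation by $d(u)$ sends them to $x(ur)$ and $y(r/u)$.
\end{notation}

The group $\G=E_2(R)$ is generated by $x(R)$ and $y(R)$. The subgroup
$\G(I)$ is the kernel of $\G\to SL_2(R/I)$, and $E(I)$ is the normal
closure of $x(I)$. All three are normalised by the $d(u)$, $u\in R^*$.
The {\bf congruence subgroup kernel} $C$ is the kernel of
$\widehat\G\to\varprojlim\G/\G(I)$, where $I$ runs over the ideals of
finite index.

A column $v$ is {\it elementary} if it is the first column of an element
of $\G$. In that case $T_v(I)\subset E(I)$. A column with a unit entry is
elementary. For $j\geq1$, left multiplication by an element of
$y(\eta R)$ effects the operation
\begin{equation}\label{move}
(1+f,\ \eta)\longmapsto(1+f,\ \eta(-f)^j),
\end{equation}
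because $1+f$ divides $1-(-f)^j$. If $\eta\in I$, performing this
operation on the first column of $g\in\G$ does not change $g$ modulo
$E(I)$.

\begin{lemma}\label{level}
Every normal subgroup $N$ of finite index in $\G$ contains $E(I)$ for
some ideal $I$ of finite index.
\end{lemma}

\begin{proof}
Let $R_0$ be the subring generated by the squares of the units. Then $R$
is a finite $R_0$-module. Conjugation by the $h(u)$ shows that
$L=\{r:x(r)\in N\}$ is an $R_0$-submodule of finite index. Let
$\fa\subset R_0$ be the annihilator of $R/L$, and take $I=\fa R$.
\end{proof}

Granting Theorem \ref{discrete}, we get
$\widehat\G=\varprojlim\G/E(I)$ and $C=\varprojlim\G(I)/E(I)$. Hence
Theorem \ref{main} follows from Theorem \ref{discrete}.

\subsection{Two facts about arithmetic rings}

Let $B$ be $\F_p[t,t^{-1}]$ or $\Z[1/6]$. It is Euclidean, so
$SL_2(B)=E_2(B)$. For a non-zero ideal $\fa$, denote by $SL_2(B,\fa)$ the
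principal congruence subgroup. We use the following theorems.

\begin{itemize}
\item[(S)] (Serre \cite[Th\'eor\`eme 2]{Se}.) $SL_2(B,\fa)$ is the normal
closure of $x(\fa)$ in $SL_2(B)$.
\item[(V)] (Vaserstein \cite{Va}, Liehl \cite{L}.) The subgroup generated
by $x(\fa)$ and $y(\fa)$ contains $SL_2(B,\fa^2)$.
\end{itemize}

\subsection{The group $Q$}

\begin{notation}
Fix a proper ideal $I$ of finite index, and put
\[
F=R/I,\qquad Q=\G/E(I),\qquad K=\G(I)/E(I).
\]
Then $Q/K=SL_2(F)$. The group $Q$ is generated by subgroups $x(F)$ and
$y(F)$, each of which embeds in $SL_2(F)$. We say that {\it centrality
holds for $F$} if $K$ is central in $Q$.
\end{notation}

Since $[h(2),x(r)]=x(3r)$, the group $Q$ is perfect. By Gr\"un's lemma,
its second centre equals its centre. By Schur's theorem, it is finite if
$K$ is central. So Theorem \ref{discrete} only requires centrality for
all $F$.

If $R'\to R$ is a homomorphism such that $R'\to F$ is onto, then the
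groups $Q$ and $K$ for $R'$ map onto those for $R$. In case (b),
$\Z[1/6][t^{\pm1}]$ maps onto $F$, since $f$ has finite order in $F^*$.
It is therefore enough to treat
\[
R=\F_p[t_1^{\pm1},\dots,t_n^{\pm1}]\qquad\text{and}\qquad
R=\Z[1/6][t^{\pm1}].
\]
From now until the end of section 5, $R$ is one of these rings.

\begin{lemma}\label{product}
Suppose $F=\prod F_i$, and $x(F_i)$ commutes with $y(F_j)$ in $Q$ for
$i\neq j$. If centrality holds for every $F_i$, it holds for $F$.
\end{lemma}

\begin{proof}
The groups $Q_i=\langle x(F_i),y(F_i)\rangle$ commute and generate $Q$.
The group attached to the quotient ring $F_i$ is $Q/\prod_{j\neq i}Q_j$.
Hence $[K,Q]\subset\prod_{j\neq i}Q_j$, and $[K,Q]$ commutes with every
$Q_i$. So $K$ lies in the second centre.
\end{proof}

\subsection{Diagonal elements}

Put $\oQ=Q/(K\cap Z(Q))$, and let $\oK$ be the image of $K$. We have to
show that $\oK=1$. By Gr\"un's lemma, $\oK$ contains no non-trivial
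central element of $\oQ$.

Call an element of $Q$ or $\oQ$ {\it diagonal} if it lies over a diagonal
matrix and normalises both $x(F)$ and $y(F)$. It then acts on these two
groups as that matrix does. A diagonal element of $\oK$ is central, hence
trivial. So $\oQ$ has at most one diagonal element over each matrix
$h(a)$, and we denote it by $h(a)$ too. Put
\[
G=\{a\in F^*:\ h(a)\text{ exists in }\oQ\}.
\]
By uniqueness, $G$ is a group, $h$ is a homomorphism on $G$,
${}^wh(a)=h(a)^{-1}$, and the $d(u)$ fix $h(a)$.

\begin{lemma}\label{gauss}
Let $\rho=1-\eta\in G$ have odd order. Then, in $\oQ$,
\begin{equation}\label{gaussone}
{}^{x(1)}y(\eta)=y(\eta/\rho)\,h(\rho)\,x(\eta/\rho).
\end{equation}
If moreover $1+\xi\in G$ has odd order and $\xi\eta=0$, then $x(\xi)$
commutes with $y(\eta)$.
\end{lemma}

\begin{proof}
Write $\rho=b^2$ with $b\in G$. Then
$w(1/\rho)={}^{h(b)^{-1}}w=h(\rho)^{-1}w$, and so
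$y(-\rho)=x(1/\rho)\,w^{-1}h(\rho)\,x(1/\rho)$. Hence
\[
{}^{x(1)}y(\eta)=w\,x(-1)\,y(-\rho)\,x(-1)
=w\,x(\eta/\rho)\,w^{-1}h(\rho)\,x(\eta/\rho),
\]
which is (\ref{gaussone}). Now write $1+\xi=a^2$ with $a\in G$. The
element $h(a)$ commutes with $y(\eta)$ and with the right side of
(\ref{gaussone}). Therefore ${}^{x(1+\xi)}y(\eta)={}^{x(1)}y(\eta)$.
\end{proof}

\begin{lemma}\label{squarezero}
Let $J$ be an ideal of $F$ with $J^2=0$ and $1+J\subset G$. If centrality
holds for $F/J$, it holds for $F$.
\end{lemma}

\begin{proof}
The group $1+J$ has odd order. By Lemma \ref{gauss},
$M=y(J)h(1+J)x(J)$ is an abelian subgroup of $\oQ$. Clearly
$M\cap\oK=1$. The group $M$ is stable under $w$ and the $d(u)$, and by
(\ref{gaussone}) under $x(1)$. So it is normal. Centrality for $F/J$ now
gives $[\oK,\oQ]\subset M\cap\oK=1$, and hence $\oK=1$.
\end{proof}

\section{An application of Vaserstein's theorem}

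\begin{notation}
In characteristic $p$, let $B=\F_p[t,t^{-1}]\subset R$, where $t\neq1$ is
{\it any} monomial in the $t_i^{\pm1}$. In characteristic zero, let
$B=\Z[1/6]$. Put $\fq=I\cap B\neq0$ and $\oB=B/\fq\subset F$. By (S), the
map $SL_2(B)\to Q$ identifies $SL_2(\oB)$ with a subgroup of $Q$.
\end{notation}

The theorem (S) says nothing about the action of this subgroup on $x(r)$
for $r\notin\oB$. The next proposition supplies this information.

\begin{proposition}\label{pencil}
{\rm [1]} For every $\lambda\in\oB{}^*$, the element
$h(\lambda)\in SL_2(\oB)\subset Q$ is diagonal. In particular
$\oB{}^*\subset G$.

{\rm [2]} For every idempotent $\varepsilon\in\oB$, the groups
$x(\varepsilon F)$ and $y((1-\varepsilon)F)$ commute in $Q$.
\end{proposition}

\subsection{A conjugate of a congruence subgroup}

\begin{lemma}\label{key}
Let $s,u\in R^*$, $0\neq\nu\in B$, $m\geq1$ and $\gamma\in\nu\fq$. Then
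for every $b\in B$,
\[
T_{(1+\gamma s,\ \gamma\nu^mu)}(b/u)\ x(-b/u)\in E(I).
\]
\end{lemma}

\begin{proof}
After conjugating by $d(u)$ we may assume $u=1$. Put $\beta=\nu^m$.
Conjugation by
$\left(\begin{smallmatrix}1&s\\0&\beta\end{smallmatrix}\right)$ defines a
homomorphism $\iota:SL_2(B,\beta B)\to SL_2(R)$, and
\[
\iota\big(T_{(a,c)}(\beta b)\big)=T_{(a+cs,\ c\beta)}(b)
\qquad(a,b,c\in B).
\]
The vectors $(1,0)$, $(0,1)$, $(1,\nu)$ go to $(1,0)$, $(s,\beta)$,
$(1+\nu s,\nu^{m+1})$. The first two of these are elementary. So is the
third: for any unit $u'$ the column $(1+\nu s,\nu u')=x(s/u')(1,\nu u')$
is elementary, and we may take $u'=(-s)^{-m}$ and apply (\ref{move}) with
$j=m$.

Put $\fa=\beta\fq$ and $\Lambda=\iota^{-1}(E(I))$. We have shown that
$\Lambda$ contains $x(\fa)$, $y(\fa)$ and $T_{(1,\nu)}(\fa)$. By (V), it
contains $SL_2(B,\fa^2)$. The map $g\mapsto g-1$ embeds
$SL_2(B,\fa)/SL_2(B,\fa^2)$ in the additive group of trace zero matrices
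over $\fa/\fa^2$. The images of our three groups generate all such
matrices whose diagonal entries come from $\nu\fa$. Hence
$\Lambda\supset SL_2(B,\nu\fa)$.

The matrix $T_{(1,\gamma)}(\beta b)\,T_{(1,0)}(-\beta b)$ is congruent to
$1$ modulo $\beta\gamma$, and $\beta\gamma\in\nu\fa$. So it lies in
$\Lambda$. Applying $\iota$ gives the lemma.
\end{proof}

\begin{lemma}\label{centraliser}
Let $s\in R^*$ and $u\in\pm s^{\Z}$. Let $\alpha,\alpha'\in B$ be
non-zero and let $i,i'\geq0$, with $\alpha\alpha'\in\fq$ and
$\alpha^i{\alpha'}^{i'}\in\fq$. Suppose that, for arbitrarily large $m$,
the element $g\in Q$ has a representative in $\G$ with first column
\[
(1+acs,\ a^ic^{i'}u),\qquad a=\alpha^m,\quad c={\alpha'}^m.
\]
Then $g$ commutes with $x(r)$ for all $r\in B[s,s^{-1}]$.
\end{lemma}

\begin{proof}
Fix $j\geq1$, and choose such an $m$ with $m\geq i+i'+j$. Put $\gamma=ac$
and $\nu=\alpha^{i+j-1}{\alpha'}^{i'+j-1}$. Then
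$\gamma\in\nu\alpha\alpha'B\subset\nu\fq$. By (\ref{move}), $g$ has a
representative with first column $(1+\gamma s,\gamma\nu^mu')$, where
$u'=u(-s)^j$. By Lemma \ref{key}, $g$ commutes with $x(b/u')$ for all
$b\in B$. The lemma follows because $j\geq1$ is arbitrary and $s$ has
finite order in $F^*$.
\end{proof}

By conjugating with $w$, we see that the same hypothesis on the second
column, with the two entries interchanged, implies that $g$ commutes with
$y(B[s,s^{-1}])$.

\subsection{Proof of Proposition \ref{pencil}}

For $s\in R^*$, let $Q(s)\subset Q$ be generated by $x(B[s,s^{-1}])$ and
$y(B[s,s^{-1}])$.

\medskip
[1] Consider $g=x(-\lambda^2s)\cdot{}^{h(\lambda)}x(s)$. Let $\alpha$ be
a lift of $\lambda$, and let $\alpha'$ generate $\fq$. Take $m\equiv1$
modulo the order of $\lambda$, and put $a=\alpha^m$, $c={\alpha'}^m$.
Then $(a,c)$ is the first column of a matrix in $SL_2(B)$ whose image in
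$SL_2(\oB)$ lies in $h(\lambda)x(\oB)$. So ${}^{h(\lambda)}x(s)$ is
represented by $T_{(a,c)}(s)$. The first column of $T_{(a,c)}(s)$ and the
second column of $x(-a^2s)T_{(a,c)}(s)$ are, respectively,
\[
(1-acs,\ -c^2s)\qquad\text{and}\qquad(-a^3cs^2,\ 1+acs).
\]
By Lemma \ref{centraliser}, used with $-s$ and with $s$, the element $g$
is central in $Q(s)$.

Now take the equation ${}^{h(\lambda)}x(s)=x(\lambda^2s)g$. Comparing its
fourth power with its conjugate by $h(2)$, we get $g^4=g$. The same
equation shows that the order of $g$ divides the characteristic of $F$,
which is prime to $3$. Hence $g=1$. Since $R^*$ spans $F$, the element
$h(\lambda)$ normalises $x(F)$. Conjugating by $w$, we find that it also
normalises $y(F)$.

\medskip
[2] Consider $g=[y(\varepsilon-1),x(\varepsilon s)]$. Let
$\alpha,\alpha'$ be non-zero lifts of $\varepsilon,1-\varepsilon$. For
every $m\geq1$, the elements $a=\alpha^m$ and $c={\alpha'}^m$ are again
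lifts. So $g$ is represented by $[y(-c),x(as)]$. The first column of this
matrix and the second column of its inverse are
\[
(1-acs,\ -ac^2s)\qquad\text{and}\qquad(-a^2cs^2,\ 1-acs).
\]
By Lemma \ref{centraliser}, $g$ is central in $Q(s)$. Hence
$[y(\varepsilon-1),x(j\varepsilon s)]=g^j$ for $j\in\Z$. By [1],
conjugation by $h(1+\varepsilon)$ fixes $y(\varepsilon-1)$ and sends
$x(\varepsilon s)$ to $x(4\varepsilon s)$. So $g^4=g$, and $g=1$ as
before. Conjugating by the $d(u)$, we see that $x(\varepsilon s)$
commutes with $y((1-\varepsilon)s')$ for all $s,s'\in R^*$. This proves
[2]. \qed

\begin{notation}\label{transvections}
For $r\in F$ and a unimodular $v\in\oB{}^2$, define $T_v(r)\in Q$ to be
${}^gx(r)$, where $g\in SL_2(\oB)$ has first column $v$. This does not
depend on $g$. By Proposition \ref{pencil},
$T_{\lambda v}(r)=T_v(\lambda^2r)$ for all $\lambda\in\oB{}^*$.
\end{notation}

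\section{Proof of centrality when $R$ has characteristic $p$}

In this section $R=\F_p[t_1^{\pm1},\dots,t_n^{\pm1}]$ with $p\geq5$, and
$A\subset F^*$ is the image of the group of monomials.

\subsection{Reduction to local rings}

The local factors of $F$ correspond to the Frobenius orbits of
homomorphisms $\chi:F\to\overline{\F}_p$. Suppose that $\chi(t)$ and
$\chi'(t)$ are conjugate for every $t\in A$. Then $\chi$ and $\chi'$ have
the same kernel on $A$, with cyclic quotient. By taking $t$ to be a
generator of the quotient, we see that $\chi$ and $\chi'$ are conjugate.

Thus two distinct local factors are separated by an idempotent of $\oB$,
for a suitable choice of the monomial $t$. By Proposition \ref{pencil}[2]
and Lemma \ref{product}, we may assume that $F$ is local.

\subsection{Elements of $G$}

\begin{notation}
Let $\fm$ be the maximal ideal of $F$. Write $A=A'\times P$, where $P$ is
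the Sylow $p$-subgroup. Then $A'$ is cyclic, and $k=\F_p[A']$ is a field
mapping onto $F/\fm$. We have $F=k[P]$, and $\fm$ is generated by the
elements $g-1$, $g\in P$.
\end{notation}

For $g\in P$ the group $A'\langle g\rangle$ is cyclic, so the subring
$k[g]$ is one of the rings $\oB$. Hence $k[g]^*\subset G$. Moreover, if
$r,\eta\in k[g]$ and $\rho=1-r\eta$ is a unit, a computation in
$SL_2(k[g])$ gives, in $\oQ$,
\begin{equation}\label{gausstwo}
{}^{x(r)}y(\eta)=y(\eta/\rho)\,h(\rho)\,x(r^2\eta/\rho).
\end{equation}

Call $i\geq1$ {\it full} if every class in $\fm^i/\fm^{i+1}$ contains an
element $\xi$ with $1+\xi\in G$.

\begin{lemma}\label{full}
If $i=1$ or $i\not\equiv1\pmod{p-1}$, then $i$ is full.
\end{lemma}

\begin{proof}
For $i=1$, use the units $1+\lambda(g-1)$ with $\lambda\in k$, $g\in P$.
For the other values we use the integral logarithm of Oliver and Taylor.
Let $W$ be the ring of Witt vectors of $k$, and let $\mu_W$ be its group
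of roots of unity. By \cite[Theorems 6.6 and 7.3]{O}, for a finite
abelian $p$-group $P$ with $p$ odd there is a homomorphism $\mathcal L$,
natural in $P$, which fits in an exact sequence
\[
1\to\mu_W\times P\to W[P]^*\xrightarrow{\ \mathcal L\ }W[P]
\xrightarrow{\ \tau\ }P\to1,
\]
where $\tau(\sum a_gg)=\prod g^{\operatorname{Tr}a_g}$. Here $W[P]$ is
the group ring, which maps onto $F$.

Let $b\in\Z$ be a primitive root modulo $p$, and let $\psi$ be the
automorphism $g\mapsto g^b$ of $W[P]$. If $u\in W[P]^*$ and
$\mathcal L(u)=\sum a_gg$, then
\[
\mathcal L\big(\psi(u)u^{-b}\big)=\sum_g a_g(g^b-bg).
\]
Each summand lies in $W[\langle g\rangle]$ and is killed by $\tau$, so it
is the image of a unit of $W[\langle g\rangle]$. Hence $\psi(u)u^{-b}$ is
a product of such units, and its image in $F$ lies in $G$.

Take $u=1+\lambda(g_1-1)\cdots(g_i-1)$ with $\lambda\in W$. The image of
$\psi(u)u^{-b}$ is congruent to
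$1+(b^i-b)\lambda(g_1-1)\cdots(g_i-1)$ modulo $\fm^{i+1}$. Since $b^i-b$
is prime to $p$, the lemma follows.
\end{proof}

\subsection{The last power of $\fm$}

Let $e$ be the largest integer with $\fm^e\neq0$. If $e=0$, then $F=k$
and $K=1$ by (S). By Lemma \ref{squarezero} and induction on $e$, case
(a) of Theorem \ref{discrete} is a consequence of the following.

\begin{proposition}\label{last}
If $e\geq1$ and $J=\fm^e$, then $1+J\subset G$.
\end{proposition}

\begin{proof}
By Lemma \ref{full} we may assume that $e\equiv1\pmod{p-1}$ and
$e\geq p\geq5$. Then $2$, $3$, $e-2$ and $e-1$ are full. We work in
$\oQ$. Conjugation by $w$ allows us to interchange $x$ and $y$ in any
commutation statement. Conjugation by the $d(u)$ shows that, for an ideal
$\fa$, the set of $r$ such that $x(r)$ centralises $y(\fa)$ is an ideal.

\medskip
{\it Step 1: $x(\fm^{e-1})$ commutes with $y(\fm^2)$.}
Let $S$ be the additive span of the $\eta\in\fm^2$ with $1-\eta\in G$.
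Since $G$ is a group, $S$ is closed under multiplication. Since $2$ and
$3$ are full, $S\cap\fm^i$ maps onto $\fm^i/\fm^{i+1}$ for all $i\geq2$.
Thus $S=\fm^2$. By Lemma \ref{gauss}, $x(\xi)$ centralises $y(\fm^2)$
whenever $\xi\in\fm^{e-1}$ and $1+\xi\in G$. These $\xi$ generate the
ideal $\fm^{e-1}$.

\medskip
{\it Step 2: $x(J)$ commutes with $y(\fm)$.}
For $\eta\in\fm$, let $J_\eta$ be the additive group of $\sigma\in J$
such that $x(\sigma)$ commutes with $y(\eta)$. By Step 1, it depends only
on $\eta$ modulo $\fm^2$.

Take $\eta=g-1$ with $g\in P$, and put $\rho=1-\eta^3$. By
(\ref{gausstwo}),
\[
y(-\eta)\cdot{}^{x(\eta^2)}y(\eta)
=y(\eta^4/\rho)\,h(\rho)\,x(\eta^5/\rho).
\]
Let $\xi\in\fm^{e-2}$ with $1+\xi\in G$, and write $1+\xi=a^2$, $a\in G$.
Since $\xi^2=0=\xi\eta^4$, conjugation by $h(a)$ fixes the right side. It
turns the left side into
\[
y(-\eta+\xi\eta)\cdot{}^{x(\eta^2+\xi\eta^2)}y(\eta-\xi\eta)
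=y(-\eta)\cdot{}^{x(\eta^2+\xi\eta^2)}y(\eta),
\]
where we used that $y(\xi\eta)$ commutes with $x(\fm^2)$. Hence
$\xi\eta^2\in J_\eta$. As $e-2$ is full, we get
$\eta^2\fm^{e-2}\subset J_\eta$.

The classes of the elements $g-1$ form an additive subgroup $V$ of
$\fm/\fm^2$. For $\eta,\zeta\in V$ we have
\[
\zeta^2(\zeta\pm\eta)^2\fm^{e-4}\subset J_\zeta\cap J_{\zeta\pm\eta}
\subset J_\eta.
\]
The sum of the two polynomials $\zeta^2(\zeta\pm\eta)^2$ is
$2\zeta^4+2\zeta^2\eta^2$, so $\zeta^4\fm^{e-4}\subset J_\eta$. Since
$4!$ is invertible, every product of four elements of $V$ is an
$\F_p$-linear combination of fourth powers. Thus $J_\eta=J$ for
$\eta\in V$. The elements $g-1$ generate the ideal $\fm$, and Step 2
follows.

\medskip
{\it Step 3: construction of diagonal elements.}
Let $M$ be generated by the groups $T_v(J)$, $0\neq v\in k^2$ (Notation
\ref{transvections}). These groups are $x(J)$ and the ${}^{x(\mu)}y(J)$,
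$\mu\in k$. By Step 2, $x(\fm)$ centralises $M$. Since $SL_2(k)$
normalises $M$, every $SL_2(k)$-conjugate of $x(\fm)$ centralises $M$ as
well. So $M$ is abelian and commutes with $x(\fm)$ and $y(\fm)$.

Fix $\eta=g-1$ and $\xi\in\fm^{e-1}$, and put
\[
\sigma=\xi\eta,\qquad c=y(-\eta)\cdot{}^{x(\xi)}y(\eta).
\]
The element $c$ lies over the matrix $h(1-\sigma)$. By Step 2, it depends
only on $\xi$ modulo $J$. We shall show that it is diagonal.

Let $\mu\in k^*$. Choose $a\in G$ with $a^2\equiv1+\xi/\mu$ modulo $J$.
Conjugate (\ref{gausstwo}), with $r=\mu$, by $h(a)$. The two sides become
\[
{}^{x(\mu)}\big(y(\eta)\,c\,y(-\sigma/\mu)\big)
\qquad\text{and}\qquad
{}^{x(\mu)}y(\eta)\cdot y(-\sigma/\mu)\,x(\mu\sigma).
\]
Therefore $c\in M$, and for {\it every} $\mu\in k^*$,
\begin{equation}\label{cformula}
c=T_{(-\mu,1)}(-\sigma/\mu)\ x(\mu\sigma)\ y(\sigma/\mu).
\end{equation}
Conjugate (\ref{cformula}) by $x(\mu)$ and by $y(-1/\mu)$, and compare
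with (\ref{cformula}) for $-\mu$. This gives
\begin{align*}
{}^{x(\mu)}c&=y(-\sigma/\mu)\,x(\mu\sigma)\,T_{(\mu,1)}(\sigma/\mu)
=x(2\mu\sigma)\,c,\\
{}^{y(-1/\mu)}c&=x(-\mu\sigma)\,T_{(\mu,1)}(\sigma/\mu)\,y(\sigma/\mu)
=y(2\sigma/\mu)\,c.
\end{align*}
Since $F=k+\fm$ and $c$ commutes with $x(\fm)$ and $y(\fm)$, it follows
that $c$ normalises $x(F)$ and $y(F)$. So $1-\sigma\in G$. The elements
$\sigma$ span $J$ additively, and hence $1+J\subset G$.
\end{proof}

\section{When $R$ has characteristic zero}

In this section $R=\Z[1/6][t^{\pm1}]$ and $B=\Z[1/6]$. By Proposition
\ref{pencil}[2] and Lemma \ref{product}, we may assume that
$\oB=\Z/\ell^e\Z$ for a prime $\ell\geq5$. We use induction on $e$.

\subsection{The case $e=1$}

Here $F$ is a quotient of $R_1=\F_\ell[t^{\pm1}]$. The Steinberg group
$St_2(R_1)$ has generators $x(r),y(r)$, additive in $r$. They are subject
to the relations ${}^{w(u)}x(r)=y(r/u^2)$ for $u\in R_1^*$, and to those
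obtained by interchanging $x$ and $y$. The kernel of
$St_2(R_1)\to SL_2(R_1)$ is central (Abe and Morita \cite{AM}; see
\cite[Lemma 6.4]{KLPV}).

A unit of $R_1$ has the form $u=\lambda t^i$ with $\lambda\in\F_\ell^*$,
and in $Q$ we have $w(u)={}^{d(t^i)}(h(\lambda)w)$. By Proposition
\ref{pencil}[1], the Steinberg relations hold in $Q$. So $\oQ$ is a
quotient of $SL_2(R_1)$. By (S) for the ring $R_1$, we get $\oK=1$.

\subsection{The inductive step}

\begin{notation}
Let $e\geq2$. Put $\xi=\ell^{e-1}\in\Z$ and $J=\xi F$. The letter
$\delta$ denotes an element of $\pm t^{\Z}$. Let $F_\delta$ be the
subring of $F$ generated by $\delta$, and let $Q_\delta\subset\oQ$ be
generated by $x(F_\delta)$ and $y(F_\delta)$. Put
$x_\delta={}^{y(\xi)}x(\delta)$. For $r\in F$, consider the relation
\[
\mathcal P(\delta,r):\qquad[x_\delta,x(r)]=x(2\xi\delta r)
\quad\text{in }\oQ.
\]
For fixed $\delta$, the $r$ which satisfy it form an additive group.
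\end{notation}

\begin{lemma}\label{ownring}
$\mathcal P(\delta,r)$ holds for $r\in F_\delta$.
\end{lemma}

\begin{proof}
Put $f=\xi\delta$. The matrix $x_\delta$ has first column
$(1+f,-\xi^2\delta)$. By (\ref{move}), for each $j\geq1$ we may replace
the second entry by $\beta=\pm\xi^{j+2}\delta^{j+1}$. The $\ell$-adic
valuations of the numbers $2^{(\ell-1)\ell^i}-1$ take all large values.
So for large $j$ there is a power $\rho$ of $2$ such that $1-\rho=b\beta$,
where $b=b_0\delta^{-j-1}$ and $b_0$ is an integer prime to $\ell$.

Conjugating the matrix identity
$T_{(1,\beta)}(b)=T_{(0,\beta)}(b/\rho)\,h(\rho)\,x(b/\rho)$ by
$x(f/\beta)$, we get
\[
T_{(1+f,\beta)}(b)
=T_{(1,\beta/f)}(f^2b/\rho)\ x\big(\rho b+(1+\rho)bf\big)\ h(\rho).
\]
The first factor lies in $E(I)$, since $f^2\in I$ and $\beta/f\in R$. So
does $h(\rho)=w(\rho)w^{-1}$, since $\rho\equiv1$ modulo $I$. Hence
${}^{x_\delta}x(b)=x(b+2fb)$ in $Q$. As $j$ varies, the elements $b$ span
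$F_\delta$.
\end{proof}

\begin{lemma}\label{symmetry}
The groups $y(J)$ and $x(\ell F)$ commute. For
$\delta,r\in\pm t^{\Z}$, the relations $\mathcal P(\delta,r)$ and
$\mathcal P(-r,-\delta)$ are equivalent.
\end{lemma}

\begin{proof}
By Lemma \ref{ownring}, the element
$c_\delta=[y(\xi),x(\xi\delta)]=x_\delta^{\,\xi}\,x(-\xi\delta)$
centralises $x(F_\delta)$. It is inverted by $d(\delta)w$, so it also
centralises $y(F_\delta)$.

The pair $y(\xi)$, ${}^{x(\delta)}y(-\xi)$ is the conjugate by
$y(-1/\delta)$ of the pair $y(\xi)$, $x(-\xi\delta^2)$, whose commutator
is $c_{-\delta^2}$. So it generates a group of class at most two. This
group has exponent $\ell$, because its generators have odd order $\ell$.
In particular
\[
\big(x_\delta\,x(-\delta)\big)^\ell
=\big(y(\xi)\cdot{}^{x(\delta)}y(-\xi)\big)^\ell=1.
\]
By Lemma \ref{ownring}, $[x_\delta,x(\delta)]=x(2\xi\delta^2)$ has order
$\ell$ and commutes with $x_\delta$ and $x(\delta)$. It follows that
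$x_\delta^{\,\ell}=x(\ell\delta)$. That is, $y(\xi)$ commutes with
$x(\ell\delta)$. Conjugation by the $d(t^i)$ gives the first assertion.

For the second, conjugate $\mathcal P(\delta,r)$ by $y(-\xi)$, take
inverses, and conjugate by $d(-1)$.
\end{proof}

\begin{lemma}\label{shift}
Let $\sigma=\xi\delta$ and
$\kappa=x(\sigma)\,y(\sigma)\,T_{(1,1)}(-\sigma)\in\oQ$.

{\rm [1]} $\mathcal P(\delta,r)$ and $\mathcal P(\delta,r\delta^\ell)$
are equivalent.

{\rm [2]} If $\mathcal P(\delta,r)$ holds for all $r$, then $\kappa$ is
diagonal and $1+\sigma\in G$.
\end{lemma}

\begin{proof}
For $j\in\Z$ put $z_j=T_{(j,1)}(\sigma)={}^{x(j)}y(\sigma)$. By Lemma
\ref{symmetry}, $z_j$ commutes with $x(\sigma)$ and depends only on $j$
modulo $\ell$. If $\ell\nmid j$, then $z_j={}^{y(-1/j)}x(j^2\sigma)$ by
Notation \ref{transvections}, so $z_j$ commutes with $z_0$. Hence
$x(\sigma)$ and the $z_j$ generate an abelian group of exponent $\ell$.
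It contains $\kappa$, which lies over the matrix $h(1+\sigma)$.

Put $\kappa_i={}^{d(\delta^i)}\kappa$. We have
$\kappa_1=x(\xi\delta^2)\,x_\delta\,x(-\delta)$. Therefore
\begin{equation}\label{kappa}
\mathcal P(\delta,r)\iff{}^{\kappa_1}x(r)=x(r+2\sigma r).
\end{equation}
The matrix $w\,d(-1)$ interchanges the two coordinates, and so it inverts
$\kappa$. Thus $\kappa$ normalises $y(F)$ if it normalises $x(F)$.
Together with (\ref{kappa}), this proves [2].

In the same way, Lemma \ref{ownring} shows that $\kappa$ normalises
$x(F_\delta)$ and $y(F_\delta)$. So the elements
\[
\zeta={}^{d(-1)}\kappa\cdot\kappa^{-1}
\qquad\text{and}\qquad z=\kappa_1\kappa^{-1},
\]
which lie over the identity matrix, are central in $Q_\delta$. In
additive notation, $\zeta=z_1-2z_0+z_{-1}-2x(\sigma)$. Conjugation by the
$x(j)$ shows that the sequence $z_j$ has constant second difference
$2x(\sigma)+\zeta$. Conjugation by $h(2)$ then gives
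\[
\zeta=\tfrac14(z_4-2z_0+z_{-4})-8x(\sigma)
=4\big(2x(\sigma)+\zeta\big)-8x(\sigma)=4\zeta.
\]
Hence $\zeta$ is trivial, and ${}^w\kappa=\kappa^{-1}$.

It follows that $z={}^wz=\kappa_{-1}^{-1}\kappa$, and therefore
${}^{d(\delta)}z=\kappa^{-1}\kappa_1=z$. So $\kappa_i=z^i\kappa$. Since
$\kappa^\ell=\kappa_1^\ell=1$, we have $z^\ell=1$. Thus $d(\delta^\ell)$
fixes $\kappa_1$, and [1] follows from (\ref{kappa}).
\end{proof}

We can now prove $\mathcal P(\delta,r)$ for all $\delta=\pm t^a$ and
$r=\pm t^c$. Let $N$ be the order of $t$ in $F^*$. We may take $a,c>0$.
By Lemma \ref{symmetry}, we may assume that the $\ell$-adic valuation of
$c$ is at most that of $a$. Put $m=\gcd(a,c)$. Then $c/m$ and $\ell a/m$
are coprime. By Dirichlet's theorem there is a $j\geq0$ such that
$(c+j\ell a)/m$ is prime to $N$. Put $r'=r\delta^{j\ell}$. Then
$F_{-r'}=F_{t^m}$ contains $\delta$, so $\mathcal P(-r',-\delta)$ holds
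by Lemma \ref{ownring}. Lemma \ref{symmetry} gives
$\mathcal P(\delta,r')$, and Lemma \ref{shift}[1] gives
$\mathcal P(\delta,r)$.

By additivity, $\mathcal P(\delta,r)$ holds for all $r\in F$. By Lemma
\ref{shift}[2], $1+\xi\delta\in G$ for all $\delta$, and so
$1+J\subset G$. Lemma \ref{squarezero} completes the induction. Theorems
\ref{discrete} and \ref{main} are now proved in both cases.

\section{Computation of the kernel}

\begin{proof}[Proof of Corollary \ref{compute}]
Let $F=R/I$. Theorem \ref{discrete} and the relation
$[h(2),x(r)]=x(3r)$ show that $E(I)=[\G,\G(I)]$. Since $\G$ is perfect,
the five term sequence in integral homology gives
\[
\G(I)/E(I)\simeq\operatorname{coker}\big(H_2(\G)\to H_2(SL_2(F))\big).
\]

We use standard facts on $K_2$, for which see \cite{W}. The ring $F$ is a
product of finite local rings, so $K_2(F)$ is generated by Steinberg
symbols. It is a $p$-group, because $K_2$ of a finite field vanishes. The
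commuting pair $h(a),h(b)$ defines a class in $H_2$ whose image in $K_2$
is $\{a,b\}^2$. Hence the natural map $H_2(SL_2(F))\to K_2(F)$ is onto.

Mirzaii and Rojas Vega \cite{MR} prove that these two finite groups are
isomorphic when $F$ is local and its residue field has odd order
different from $3,5,9$. Both groups are additive over the local factors
of our ring $F$. So the natural map is an isomorphism when $p\geq7$.

By the fundamental theorem of $K$-theory, $SK_1(R)=0$ and $K_2(R)$ is
generated by the symbols $\{a,b\}$ with $a,b\in R^*$. The image of
$H_2(\G)$ in $K_2(F)$ lies in the image of $K_2(R)$, and contains the
squares of these symbols. As $p$ is odd, the two images coincide. This
proves the formula, the last equality being the relative exact sequence.

The transition maps between the cokernels are onto, because units lift
along surjections of finite rings. So $C$ maps onto each cokernel. Let
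$n\geq2$, and let $\fm$ be a maximal ideal of $R$. If $z_1,z_2$ are
independent in $\fm/\fm^2$, then $d\log$ sends $\{1+z_1,1+z_2\}$ to the
non-zero element $z_1\wedge z_2$ of $\bigwedge^2(\fm/\fm^2)$. Hence
$K_2(R/\fm^2)\neq0$. If $I$ is the product of the squares of $N$ distinct
maximal ideals, then $K_2(R/I)$ needs at least $N$ generators. Since
$K_2(R)$ is finitely generated and $N$ is arbitrary, $C$ is not
topologically finitely generated.
\end{proof}

\end{document}
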